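\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
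\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Solvability of stochastic differential equations in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stochastic differential equations with analytic coefficients can be solved by the rules of stochastic calculus. Finitely many integrations and changes of variables suffice if and only if the Lie algebra of the equation is solvable, and the least number of nested integrations is a derived length. The equation reduces to linear equations if and only if its Lie algebra satisfies a polynomial identity that fails for vector fields on the line. With one exceptional dimension, the Bessel and Cox--Ingersoll--Ross equations fail both tests. In each dimension we exhibit an equation that cannot be reduced to linear equations and equations of lower dimension. These impossibility results allow the last change of variables to be any Borel map. A parallel criterion for drivers with jumps singles out the Dol\'eans-Dade exponential.
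\end{abstract}

\noindent\textbf{MSC:} 60H10; 60H05; 60H07; 17B66.

\section{Introduction}

\begin{quote}
\emph{``It is an important problem in applications that we can compute the output from the input explicitly.''}\hfill --- Hiroshi Kunita \cite[p.~272]{K84}
\end{quote}

Say that a process is given \emph{in closed form} if it is built from the driving noise by finitely many stochastic integrations and changes of variables. The calculus of \v{C}ern\'y and Ruf \cite{CR} turns these operations into compositions of representing functions, so that a formula such as $\mathscr{E}(X)=\e^{\log(1+\id)\circ X}$ becomes a matter of algebra. This paper asks how far such a calculus reaches: which equations can it solve, and which can it never solve?

Let $B$ be a $d$--dimensional Brownian motion, set $B^0_t=t$, and write $\bullet$ for the Stratonovich integral. Consider
\begin{equation}\label{eq:sde}
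\d Z_t=\sum_{i=0}^d V_i(Z_t)\bullet\d B^i_t,\qquad Z_0=z_0,
\end{equation}
with real-analytic vector fields $V_0,\dots,V_d$. A closed form of depth $\ell$ is a formula
\begin{equation}\label{eq:closed}
Z_t=\varphi(t,Y^1_t,\dots,Y^\ell_t),\qquad
\d Y^j_t=a_j(t,Y^1_t,\dots,Y^{j-1}_t)\,\d B_t+b_j(t,Y^1_t,\dots,Y^{j-1}_t)\,\d t.
\end{equation}
Each $Y^j$ may have any finite dimension, the integrands are arbitrary smooth functions, and $\varphi$ is an arbitrary Borel map. Let $\g$ be the Lie algebra generated by $V_0,\dots,V_d$, and let $\n$ be the ideal generated by $V_1,\dots,V_d$. Both may have infinite dimension. We prove the following.
\begin{itemize}
\item[(i)] A closed form of depth $\ell$ exists locally if and only if $\n$ is solvable of derived length at most $\ell$ (Theorem~\ref{T:quad}). If the $V_i$ are complete, one analytic formula then holds for all time (Theorem~\ref{T:global}).
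\item[(ii)] Admit also linear equations of any size, that is, matrix stochastic exponentials. A formula then exists locally if and only if $\g$ satisfies a polynomial identity that fails for the polynomial vector fields on the line (Theorem~\ref{T:linear}).
\item[(iii)] Admit, in addition, all smooth equations of dimension less than $n$. Some polynomial equations in $\R^n$ remain out of reach (Theorem~\ref{T:dim} and Example~\ref{E:chain}).
\item[(iv)] A criterion analogous to (i) holds for formulae valid for every semimartingale driver, with jumps (Theorem~\ref{T:jumps}).
\end{itemize}
Thus (i) is a stochastic counterpart of the theorems of Abel--Ruffini and Liouville, (ii) of irreducibility in the sense of Painlev\'e, and (iii) of Hilbert's thirteenth problem.

Some history is in order. Explicit solutions were found by Doss \cite{Doss} and Sussmann \cite{S78} for commuting fields, by Yamato \cite{Yam} in the nilpotent case, and by Kunita \cite{K80} in the solvable case. Krener \cite{Kre} and Krener and Lobry \cite{KL} used Lie algebra homomorphisms to simulate one system by another and to split systems into cascades. The local sufficiency of solvability, and the homomorphism principle for \emph{smooth} $\varphi$, belong to this tradition, and we do not claim those ideas as new. Kouritzin and R\'emillard \cite{KR} give necessary and sufficient conditions for a formula with one Wiener integral and differentiable $\varphi$, valid from all starting points. Symmetry and superposition methods are developed in \cite{GL,LO,Rod}; see \cite{CFG} for deterministic quadratures. To our knowledge, the necessity in (i) in the present generality, the exact depth, the global formula for infinite-dimensional $\g$, and (ii)--(iv) are new.

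Table~\ref{tab:1} gives a flavour of the consequences. All of them concern strong solutions, expressed through the Brownian motion that drives the equation.

\begin{table}[ht]
\centering
\caption{What it takes to solve some familiar equations; see Section~\ref{S:4}.}\label{tab:1}\medskip
{\small
\begin{tabular}{ll}
\hline
Equation & Verdict\\ \hline
Ornstein--Uhlenbeck; geometric Brownian motion & closed form of depth 1\\
Stochastic logistic equation & closed form of depth 2, not 1\\
$\d Z=(\omega-\sin Z)\,\d t+\d B$ & no closed form; reduces to linear equations\\
$n\times n$ matrix exponential, $n\ge2$ & no closed form; needs equations of dimension $n-1$\\
Bessel, Cox--Ingersoll--Ross, Heston ($\delta\ne1$) & does not reduce to linear equations\\
Chain of $n$ coupled quartic oscillators & does not reduce to linear equations and dimension $<n$\\
\hline
\end{tabular}}
\end{table}

The negative results rest on a rigidity theorem. If $Z_T$ is a Borel function of another smooth diffusion at \emph{one} time and from \emph{one} starting point, then $\n$ is a quotient of the corresponding algebra of that diffusion (Theorem~\ref{T:rigid}). This is a measurable form of Brockett's homomorphism principle \cite{Bro}. Malliavin calculus has been used for a related purpose in filtering \cite{CM,OP}. The statement is delicate: with Borel integrands every equation has a closed form, and with smooth integrands every equation has one on an event of probability $1-\varepsilon$ (Subsection~\ref{SS:counter}).

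Section~\ref{S:2} fixes notation and collects the algebra that we need. Section~\ref{S:3} contains the main theorems. Section~\ref{S:4} gives applications and counterexamples. Section~\ref{S:5} treats drivers with jumps, and Section~\ref{S:6} concludes.

\section{Setup and notation}\label{S:2}

\subsection{Lie algebras of vector fields}

Analytic means real-analytic. We write $\e^{sV}$ for the local flow of $V$, and $\ab(z)=\{W(z):W\in\ab\}$ for a space $\ab$ of vector fields. The derived series is $\ab^{(0)}=\ab$, $\ab^{(j+1)}=[\ab^{(j)},\ab^{(j)}]$. A Lie algebra $\g$ of vector fields on $M$ is \emph{transitive} if $\g(z)=T_zM$ for all $z$.

By Nagano's theorem \cite{Nag}, a Lie algebra of analytic fields is tangent to, and transitive on, a maximal connected immersed submanifold through any given point, called its \emph{orbit}. We always read \eqref{eq:sde} on the orbit of $z_0$. In other words, \emph{$M$ is a connected analytic manifold and $\g$ is transitive on $M$}. The lifetime of $Z$ is denoted by $\zeta$. Time-dependent coefficients are covered by adding time as a coordinate.

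The ideal $\n$ is spanned by the brackets $[V_{i_1},[\dots,[V_{i_k},V_i]\dots]]$ with $k\ge0$ and $i\ge1$, and $\g=\R V_0+\n$. Hence $\n$ is solvable if and only if $\g$ is.

\begin{lemma}[Ideals have constant rank]\label{L:rank}
Let $\ab$ be an ideal of a transitive Lie algebra $\g$ of analytic fields on a connected manifold. Then the distribution $z\mapsto\ab(z)$ is invariant under the flows of $\g$ and has constant rank. In particular, $\ab=0$ if $\ab(z)=0$ for one $z$.
\end{lemma}

\begin{proof}
For $V\in\g$ and $W\in\ab$, the curve $s\mapsto((\e^{sV})^*W)(z)$ is analytic. Its derivatives at zero are $((\ad V)^kW)(z)\in\ab(z)$, so it stays in $\ab(z)$. This gives invariance, and any two points are joined by finitely many flow lines.
\end{proof}

Let $\w_n$ be the Lie algebra of polynomial vector fields on $\R^n$. It is simple. It contains $\w_1$ and, as projective fields, a copy of $\sll_{n+1}=\sll_{n+1}(\R)$.

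We use Cartan's classification of primitive Lie algebras, proved over $\R$ by Morimoto and Tanaka \cite{MT} and Shnider \cite{Shn}, in the following form.

\begin{theorem}[Cartan's classification]\label{T:Cartan}
Let $L$ be an infinite-dimensional closed transitive Lie algebra of real formal vector fields, in which the fields vanishing at the origin form a maximal subalgebra. Then $L$ contains a copy of the algebra of all, of divergence-free (in dimension at least two), of Hamiltonian, or of contact formal vector fields, with real or complex coefficients.
\end{theorem}

Each algebra in this list contains $\w_1$. For the last three, lift $f(x)\partial_x$ to the cotangent bundle or to the space of $1$--jets.

\subsection{Cascades}

\begin{definition}[Cascade]
A \emph{cascade} of length $\ell$ consists of smooth vector fields $A_0,\dots,A_d$ on an open set $U\subset\R\times\R^{N_1}\times\dots\times\R^{N_\ell}$, with coordinates $(t,y^1,\dots,y^\ell)$. Their time components are $1,0,\dots,0$, and their $y^j$--components depend only on $(t,y^1,\dots,y^j)$. The cascade drives the equation
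\[
\d(t,Y_t)=\sum_{i=0}^dA_i(t,Y_t)\bullet\d B^i_t.
\]
Stage $j$ has \emph{dimension} $N_j$. It is \emph{linear} if the $y^j$--components are affine in $y^j$, and a \emph{quadrature} if they do not depend on $y^j$.
\end{definition}

\begin{definition}[Solution by a cascade]\label{D:solve}
A cascade \emph{solves} \eqref{eq:sde} if there are a starting point $y_0$, an open set $\mathcal U\subset U\times M$ containing $(0,y_0,z_0)$, and a Borel map $\varphi$ such that, for each $t$,
\[
Z_t=\varphi(t,Y_t)\quad\text{almost surely on }\{t<\tau\}.
\]
Here $\tau$ is the lifetime of $(t,Y,Z)$ in $\mathcal U$.
\end{definition}

\begin{remark}[Quadratures and the rules of calculus]
The It\^o--Stratonovich correction of a quadrature depends only on earlier stages, so cascades of quadratures are the systems in \eqref{eq:closed}. Suppose two processes are smooth functions of such a cascade. By It\^o's formula, their bracket and the integral of one against the other are given by one further quadrature. Hence every process obtained from $(t,B)$ by finitely many smooth changes of variables, integrals, and brackets has the form \eqref{eq:closed}. Auxiliary independent Brownian motions are allowed too: give them the coefficient $V_i=0$ in \eqref{eq:sde}.
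\end{remark}

\subsection{Polynomial identities}

A Lie polynomial is an \emph{identity} of a Lie algebra if it vanishes under all substitutions. Otherwise it \emph{fails} there. Identities pass to subalgebras and quotients. If an identity of one algebra fails in another, then by polarization so does a multilinear one. The values of a multilinear polynomial span an ideal.

The next lemma uses the technique of alternating polynomials due to Razmyslov \cite{Raz}.

\begin{lemma}[Separating identities]\label{L:PI}
\leavevmode
\begin{itemize}
\item[\rm(1)] Every finite-dimensional Lie algebra has an identity that fails in $\w_1$.
\item[\rm(2)] If $n\ge m+2$, the smooth vector fields on open subsets of $\R^m$ have a common identity that fails in $\sll_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts start from
\begin{equation}\label{eq:alt}
f=\sum_{\pi\in S_q}\sgn(\pi)\,\ad(T_1x_{\pi(1)})\cdots\ad(T_qx_{\pi(q)})\,y,
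\end{equation}
where the $T_k$ are polynomials in the operators $\ad a_1,\ad a_2,\dots$ of further letters. This is multilinear and alternating in $x_1,\dots,x_q$.

(1) The polynomial $f$ vanishes in dimension less than $q$. In $\w_1$ put $e_i=x^{i+1}\partial_x$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Take $T_k=p_k(\ad a_1)$, where $p_k(i)=\delta_{ki}$ for $1\le i\le q$. At $a_1=e_0$, $x_i=e_i$, $y=e_{q+1}$, the value of $f$ is $\ad e_1\cdots\ad e_q\,e_{q+1}\ne0$.

(2) Let $q=n^2-1>m^2+2m$. Take a basis $s_1,\dots,s_q$ of $\sll_n$, and $h,e\in\sll_n$ with $[h,e]=2e\ne0$. By Burnside's theorem, $\ad\sll_n$ generates all endomorphisms of $\sll_n$. We can therefore arrange $T_ks_i=\delta_{ki}h$, and then $f=2^qe$ at $x_i=s_i$, $y=e$. After polarizing in the other letters we may assume that $f$ is multilinear, alternates in the $x_i$, has $q_0$ other letters, and fails in $\sll_n$.

For new letters $a,b$ put
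\[
K_{a,b}f=\sum_{i=1}^qf(x_1,\dots,[a,[b,x_i]],\dots,x_q).
\]
This again alternates in the $x_i$. Since $q=\dim\sll_n$, it equals $\kappa(a,b)f$ on $\sll_n$, where $\kappa$ is the Killing form. Consequently, on $\sll_n$,
\[
\sum_{\pi,\rho\in S_q}\sgn(\pi\rho)\,K_{a_{\pi(1)},b_{\rho(1)}}\cdots K_{a_{\pi(q)},b_{\rho(q)}}f=q!\,\det\big(\kappa(a_i,b_j)\big)\,f.
\]
The form $\kappa$ is nondegenerate. Repeating this step with fresh letters gives a multilinear $P$ that fails in $\sll_n$, alternates in each of at least $q_0$ disjoint sets of $q$ letters, and has only $q_0$ letters outside these sets.

On vector fields in $\R^m$, $P$ is a multilinear differential operator with constant coefficients. It suffices to evaluate it at the origin on monomial fields $y^\alpha\partial_i$. Give such a field the weight $|\alpha|-1$. Brackets add weights, so a nonzero value requires total weight $-1$. It also requires distinct monomials within each alternating set. There are $m$ monomials of weight $-1$ and $m^2$ of weight $0$, so each set has weight at least $q-m^2-2m\ge1$. The remaining letters have weight at least $-q_0$ in total. The total weight is thus nonnegative, and $P$ vanishes.
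\end{proof}

\section{Solvability by cascades}\label{S:3}

\subsection{Rigidity of measurable representations}

In this subsection $A_0,\dots,A_d$ are any smooth fields on an open set $U\subset\R\times\R^N$ with time components $1,0,\dots,0$. Write $\n_A$ for the ideal generated by $A_1,\dots,A_d$ in the Lie algebra generated by all the $A_i$. The joint process $\Gamma=(t,Y,Z)$ is driven by the fields $C_i=(A_i,V_i)$.

\begin{theorem}[Measurable homomorphism principle]\label{T:rigid}
Start $\Gamma$ at any point of an open set $\mathcal U\subset U\times M$, and let $\tau$ be its lifetime in $\mathcal U$. Suppose there are a later time $T$ with $\P[\tau>T]>0$ and Borel maps $\varphi_1,\varphi_2,\dots$ such that
\[
Z_T\in\{\varphi_1(Y_T),\varphi_2(Y_T),\dots\}\quad\text{almost surely on }\{\tau>T\}.
\]
Then there is a Lie algebra homomorphism of $\n_A$ onto $\n$.
\end{theorem}

The countably many branches allow $Z_T$ to be defined by an implicit equation.

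\begin{proof}
Let the starting time be $0$. Embedding $M$ in a Euclidean space and extending the $V_i$ smoothly, we may use linear coordinates. Let $J$ be the Jacobian of the flow along $\Gamma$. On $\{\tau>T\}$ define
\[
\D h=J_T\int_0^T\sum_{i=1}^dJ_s^{-1}C_i(\Gamma_s)\,h^i_s\,\d s,\qquad h\in L^2([0,T];\R^d).
\]
Denote its $Y$-- and $Z$--components by $\D^Y$ and $\D^Z$. Its time component is zero.

\emph{Step 1: almost surely on $\{\tau>T\}$, the range of $\D$ contains $W(\Gamma_T)$ for each $W\in\n_C$.} This is Bismut's argument \cite{Bis}. For a smooth field $W$, the process $K^W=J^{-1}W(\Gamma)$ satisfies
\[
\d K^W=\sum_{i=0}^dK^{[C_i,W]}\bullet\d B^i,\qquad [K^W,B^i]=\int_0^\cdot K^{[C_i,W]}_s\,\d s\quad(i\ge1).
\]
Choose a sequence of partitions along which the Riemann sums for these integrals and covariations converge almost surely, uniformly on $[0,T]$, for all of the countably many iterated brackets $W$. Fix a sample point where they do.

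Let a covector $\lambda$ annihilate the range of $\D$, and put $\eta=\lambda J_T$. Then $\eta K^W\equiv0$ on $[0,T]$ for $W=C_1,\dots,C_d$. Suppose that $\eta K^W\equiv0$ for some iterated bracket $W$. The sums for $\eta[K^W,B^i]$ vanish, so $\eta K^{[C_i,W]}\equiv0$ for $i\ge1$. Then the sums for the stochastic integrals in $\eta K^W$ vanish, so also $\eta K^{[C_0,W]}\equiv0$. By induction, $\lambda W(\Gamma_T)=\eta K^W_T=0$ for all $W\in\n_C$.

\emph{Step 2: with positive probability, $\tau>T$ and $\D^Yh=0$ implies $\D^Zh=0$.} Let $r$ be the largest rank that $\D^Y$ takes with positive probability on $\{\tau>T\}$. Let $(h_j)$ be an orthonormal basis of $L^2([0,T];\R^d)$ consisting of smooth functions. For $\theta\in\R^k$, let $\Gamma^\theta$, with lifetime $\tau^\theta$, be the solution driven by $B+\sum_{j\le k}\theta_j\int_0^\cdot h_j\,\d s$.

Treat $\theta$ as a state variable. By the theory of local flows \cite[Sections~4.7--4.8]{K90}, there is a version for which, almost surely, the set $\Theta_k=\{\theta:\tau^\theta>T\}$ is open and $\theta\mapsto\Gamma^\theta_T$ is smooth on it. Its partial derivatives are $\D^\theta h_j$, where $\D^\theta$ is the operator $\D$ for the shifted driver. By the Cameron--Martin theorem and Fubini's theorem, almost surely, for almost every $\theta\in\Theta_k$,
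\begin{equation}\label{eq:ae}
\operatorname{rank}\partial_\theta Y^\theta_T\le r,\qquad Z^\theta_T\in\{\varphi_1(Y^\theta_T),\varphi_2(Y^\theta_T),\dots\}.
\end{equation}
Rank is lower semicontinuous, so the first relation holds on all of $\Theta_k$.

Fix a sample point at which all this holds for every $k$, at which $\tau>T$, and at which $\D^Y$ has rank $r$. Choose $k$ so large that $\D h_1,\dots,\D h_k$ span the range of $\D$. Then $\theta\mapsto Y^\theta_T$ has constant rank $r$ near $0$. There are thus local coordinates $\theta=(u,v)\in\R^r\times\R^{k-r}$ in which $Y^\theta_T=\iota(u)$, with $\iota$ an immersion.

By \eqref{eq:ae}, for almost every $u$ the smooth map $v\mapsto Z^{(u,v)}_T$ takes values in a countable set for almost every $v$. The derivative of a smooth map vanishes almost everywhere on each level set. Hence $\partial_vZ^{(u,v)}_T=0$ almost everywhere, and then everywhere. This shows $\ker\partial_\theta Y^\theta_T\subset\ker\partial_\theta Z^\theta_T$ at $\theta=0$. By the choice of $k$, Step~2 follows.

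\emph{Step 3.} In the free Lie algebra on $x_0,\dots,x_d$, consider those $P$ in the ideal generated by $x_1,\dots,x_d$ for which $P(A_0,\dots,A_d)=0$ on $U$. They form an ideal. The corresponding fields $P(V_0,\dots,V_d)$ therefore form an ideal $\ab$ of $\g$.

Take a sample point at which the conclusions of Steps 1 and 2 hold. For each such $P$, the vector $P(C)(\Gamma_T)=(0,P(V)(Z_T))$ lies in the range of $\D$, so $P(V)(Z_T)=0$. Thus $\ab(Z_T)=0$, and $\ab=0$ by Lemma~\ref{L:rank}. The map $P(A)\mapsto P(V)$ is therefore well defined, and it is the required homomorphism.
\end{proof}

Smoothness is needed only on some open set that the process visits.

\begin{corollary}[Local times and running extrema]\label{C:nonsmooth}
Let $Y$ be a continuous adapted process such that $Z_t=\varphi(t,Y_t)$ almost surely on $\{t<\zeta\}$ for each $t$, with $\varphi$ Borel. Suppose that for some $s\ge0$, on an $\mathscr F_s$--measurable event of positive probability, $s<\zeta$, $(s,Y_s)\in U$, and $(t,Y)$ follows the equation with fields $A_i$ from time $s$ until it leaves $U$. Then $\n$ is a quotient of $\n_A$.
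\end{corollary}

\begin{proof}
Condition on $\mathscr F_s$. For almost every resulting starting point, the hypothesis of Theorem~\ref{T:rigid} holds for all rational $T>s$ close enough to $s$.
\end{proof}

A local time is constant away from its level, and a running maximum is constant while the process is below it. All negative results below therefore persist for formulae containing such terms, or piecewise smooth integrands, provided that with positive probability the ingredients are simultaneously away from their singular sets.

\subsection{Solution by quadratures}

\begin{theorem}[Closed-form solutions]\label{T:quad}
Equation \eqref{eq:sde} is solved by a cascade of $\ell$ quadratures if and only if $\n^{(\ell)}=0$. In that case the cascade and $\varphi$ can be chosen analytic.
\end{theorem}

The construction is stated for a family of fields, for later use with jumps.

\begin{lemma}[Lifting to quadratures]\label{L:lift}
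Let $V_0$ and $(V_p)_{p\in\Pi}$ be analytic fields, jointly analytic in $p$, where $\Pi$ is a finite set or an analytic manifold. Let $\g$ be the Lie algebra that they generate, and $\n$ the ideal generated by $(V_p)_{p\in\Pi}$. Suppose $\n^{(\ell)}$ vanishes on the orbit of $z_0$.

Then near the origin there are analytic fields $A_0$ and $(A_p)_{p\in\Pi}$, jointly analytic in $p$ and forming a cascade of $\ell$ quadratures, and an analytic map $\varphi$, such that
\[
\varphi(0)=z_0,\qquad D\varphi\,A_p=V_p(\varphi),\quad p\in\Pi\cup\{0\}.
\]
If $V_0=0$, none of these objects depends on $t$.
\end{lemma}

\begin{proof}
Restrict to the orbit and use induction on $\ell$. For $\ell=0$ take $\varphi(t)=\e^{tV_0}z_0$.

For $\ell\ge1$, the space $\ab=\n^{(\ell-1)}$ is an abelian ideal of $\g$. By Lemma~\ref{L:rank} it has constant rank $q$, and we may assume $q\ge1$. Choose $W_1,\dots,W_q\in\ab$ independent at $z_0$. They commute, so there are box coordinates $(b,u)$ centred at $z_0$ with $W_k=\partial/\partial u_k$. Every element of $\ab$ is pointwise a combination of the $W_k$ and commutes with them. It therefore has the form $c(b)\cdot\partial_u$. Since $[W_k,V]\in\ab$, every $V\in\g$ has the form
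\begin{equation}\label{eq:affine}
V=v(b)\cdot\partial_b+\big(L(b)u+c(b)\big)\cdot\partial_u,
\end{equation}
with $v=0$ and $L=0$ when $V\in\ab$.

On pairs $(b,g)$ with $g\in GL_q(\R)$, put
\[
\widetilde V=v(b)\cdot\partial_b+(L(b)g)\cdot\partial_g.
\]
The map $V\mapsto\widetilde V$ is a Lie algebra homomorphism that annihilates $\ab$. The fields $\widetilde V_p$ thus satisfy the hypothesis with $\ell-1$. The induction gives a cascade of $\ell-1$ quadratures and a map $(t,y)\mapsto(b(t,y),g(t,y))$ sending the origin to $(0,I)$.

Append a quadrature $y^\ell\in\R^q$ with coefficients $g^{-1}c_p(b)$, and set $\varphi=(b,gy^\ell)$. Then
\[
A_p(gy^\ell)=L_p(b)\,gy^\ell+c_p(b),
\]
as required. Each operation preserves analytic dependence on $p$, and none introduces $t$ if $V_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quad}]
If $\n^{(\ell)}=0$, apply Lemma~\ref{L:lift}. By the chain rule, $\varphi(t,Y)$ solves \eqref{eq:sde} while $(t,Y)$ stays near the origin. By uniqueness it equals $Z$.

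Conversely, take a cascade of $\ell$ quadratures that solves \eqref{eq:sde}. Let $\cc_j$ be the space of fields of the same triangular form whose components in $t,y^1,\dots,y^j$ vanish. Then $\n_A\subset\cc_0$, $[\cc_{j-1},\cc_{j-1}]\subset\cc_j$, and $\cc_\ell=0$. Hence $\n_A^{(\ell)}=0$. Since $\tau>0$ almost surely, Theorem~\ref{T:rigid} applies for small $T$ and gives $\n^{(\ell)}=0$.
\end{proof}

\subsection{Formulae valid for all time}

\begin{theorem}[Global closed form]\label{T:global}
Suppose $V_0,\dots,V_d$ are complete and $\n^{(\ell)}=0$. Then there are a cascade of $\ell$ quadratures and a map $\varphi$, both analytic on all of $\R\times\R^N$, such that $\zeta=\infty$ and $Z_t=\varphi(t,Y_t)$ for all $t\ge0$.
\end{theorem}

We first record two standard facts.

\begin{lemma}[Fibrations]\label{L:fib}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $M$ be simply connected and $p:M\to\R^k$ an analytic submersion. Suppose $p$ projects complete analytic fields $V_0,\dots,V_d$ to complete fields on $\R^k$ that generate a transitive Lie algebra. Then $p$ is an analytic locally trivial fibration onto $\R^k$, with connected and simply connected fibres.
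\item[\rm(2)] An analytic locally trivial bundle over $\R^k$ has an analytic section.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Products of flows act on both spaces and commute with $p$. By the orbit theorem \cite{S73} they act transitively on $\R^k$, so $p$ is onto. By the same theorem, for each $b$ there is such a product $\gamma(\theta)$, analytic in $\theta\in\R^k$, with $\gamma(0)=\id$ and with $\theta\mapsto\gamma(\theta)b$ a local diffeomorphism at $0$. The map $(\theta,z)\mapsto\gamma(\theta)z$, $z\in p^{-1}(b)$, trivializes $p$ near $b$. The homotopy sequence gives the claim about the fibres.

(2) The base is contractible, so there is a smooth section. Approximate it in the strong $C^1$ topology by an analytic map $\sigma$; see \cite[Theorem~2.5.1]{Hir}. The projection of $\sigma$ is then an analytic diffeomorphism of $\R^k$. Compose $\sigma$ with its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
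We show by induction on $\ell$ that Lemma~\ref{L:lift} holds on all of $\R\times\R^N$ for complete fields. This suffices, since quadratures do not explode. The case $\ell=0$ is clear.

Let $\ell\ge1$. Add time as a coordinate, replace $V_0$ by $\partial_t+V_0$, restrict to the orbit, and pass to its universal cover. Completeness and the condition $\n^{(\ell)}=0$ are preserved. We may thus assume that $M$ is simply connected and carries a function $p_0$ with $V_0p_0=1$ and $V_ip_0=0$ for $i\ge1$. Let $\mathcal D_j$ be the distribution spanned by $\n^{(j)}$. It has constant rank by Lemma~\ref{L:rank}.

We construct fibrations $p_j:M\to\R^{k_j}$ as in Lemma~\ref{L:fib}(1), with $\ker Dp_j=\mathcal D_j$. The function $p_0$ starts the construction. Suppose $p=p_j$ is given. For $V\in\g$ and $W\in\n^{(j)}$ we have $W(Vp)=[W,V]p=0$. The fibres are connected, so $Vp=v(p)$ for an analytic field $v$ on the base.

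The flows of $\n^{(j)}$ join any two points of a fibre. They preserve $\mathcal D_{j+1}$ and, by the argument of Lemma~\ref{L:rank}, they preserve each $W\in\n^{(j)}$ modulo $\mathcal D_{j+1}$. Thus the linear relations modulo $\mathcal D_{j+1}$ among elements of $\n^{(j)}$ are constant along each fibre. These elements therefore identify $\mathcal D_j/\mathcal D_{j+1}$ with the pull-back of an analytic vector bundle on the base, of rank $q$ say.

By Lemma~\ref{L:fib}(2), choose an analytic frame of that bundle and an analytic section $\sigma$ of $p$. The frame defines an $\R^q$--valued one-form $\omega$ along the fibres. Its kernel is $\mathcal D_{j+1}$, and $\omega(W)$ is a function of $p$ for each $W\in\n^{(j)}$. Also $\omega([W,W'])=0$ for $W,W'\in\n^{(j)}$. So $\omega$ is closed on each fibre, and
\[
u(z)=\int_{\sigma(p(z))}^z\omega
\]
is a well-defined analytic function. The map $p_{j+1}=(p,u)$ is a submersion with kernel $\mathcal D_{j+1}$.

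For $V\in\g$ and $W\in\n^{(j)}$,
\[
W(Vu)=\omega([W,V])+V(\omega(W)).
\]
The right-hand side is a function of $p$, and it vanishes if $W\in\n^{(j+1)}$. Hence on each fibre $\d(Vu)=L\omega$ for a constant matrix $L$. It follows that $Vu=L(p)u+c(p)$, with $L$ and $c$ analytic. Thus $p_{j+1}$ projects $V$ to a field of the form \eqref{eq:affine} on all of $\R^{k_j}\times\R^q$.

The projections of the $V_i$ are complete, because the $v_i$ are complete and the equation for $u$ is affine. They generate a transitive algebra, because $\n^{(j)}$ supplies all $u$--directions. Lemma~\ref{L:fib}(1) now applies to $p_{j+1}$.

Since $\mathcal D_\ell=0$, the fibres of $p_\ell$ are points, and $p_\ell$ is a diffeomorphism. So \eqref{eq:affine} holds in global coordinates, with $v=0$ and $L=0$ on $\n^{(\ell-1)}$. The fields $\widetilde V_i$ are complete. The inductive step of Lemma~\ref{L:lift} therefore goes through globally.
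\end{proof}

\begin{remark}[Measure invariance]
The constructions above relate vector fields and use no property of $B$. The same formulae, written with Stratonovich integrals, hold for every continuous semimartingale driver. By Theorem~\ref{T:quad}, a closed form for Brownian motion exists only if such a universal one does.
\end{remark}

\subsection{Linear equations and equations of lower dimension}

To a quadrature we attach the abelian Lie algebras, to a linear stage the affine fields on $\R^{N_j}$, and to a general stage the smooth fields on open subsets of $\R^{N_j}$. Their identities are called the identities \emph{of the stage}.

\begin{proposition}[Simple algebras do not split across stages]\label{P:simple}
Let $\s$ be a simple Lie algebra. Suppose \eqref{eq:sde} is solved by a cascade in which every stage has an identity that fails in $\s$. Then $\g$ has an identity that fails in $\s$. In particular, $\g$ contains no copy of $\s$.
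\end{proposition}

\begin{proof}
Let $P_j$ be a multilinear identity of stage $j$ that fails in $\s$. Define $\cc_j$ as in the proof of Theorem~\ref{T:quad}, using the given types of stages. On $\cc_{j-1}$, the $y^j$--component of a bracket is the bracket in $y^j$ with the earlier variables frozen. Hence $P_j$ maps $\cc_{j-1}$ into $\cc_j$.

Put $Q_0=[x,y]$ and $Q_j=P_j(Q_{j-1},\dots,Q_{j-1})$, with disjoint letters in the different arguments. Nesting $P_1,\dots,P_\ell$ gives an identity of $\n_A\subset\cc_0$, hence of $\n$ by Theorem~\ref{T:rigid}. As $[\g,\g]\subset\n$, the polynomial $Q_\ell$ is an identity of $\g$. On the other hand, the values of each $P_j$ on $\s$ span a nonzero ideal, that is, all of $\s$. By induction the values of $Q_\ell$ span $\s$.
\end{proof}

\begin{theorem}[Reduction to linear equations]\label{T:linear}
Equation \eqref{eq:sde} is solved by a cascade of linear stages if and only if $\g$ has an identity that fails in $\w_1$.
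\end{theorem}

The notion of reducibility parallels that of Umemura \cite{Ume} for Painlev\'e equations, where Cartan's classification has been used by Casale \cite{Cas}.

\begin{proof}
Necessity follows from Lemma~\ref{L:PI}(1) and Proposition~\ref{P:simple}.

For sufficiency, let $P$ be a multilinear identity of $\g$ that fails in $\w_1$. We show by induction on $\dim M$ that $Z=\varphi(t,Y)$, with $\varphi$ analytic, until a linear cascade $(t,Y)$ leaves a neighbourhood of its starting point. Dimension zero is trivial. Otherwise $\g_0=\{V\in\g:V(z_0)=0\}$ has finite positive codimension. Choose a subalgebra $\h$ that is minimal among those properly containing $\g_0$.

\emph{Step 1: an invariant fibration.} The subspace $E=\h(z_0)$ is preserved by the linearizations of the fields in $\g_0$. Lift $\g$ to the Grassmann bundle of $M$. The lift of $\g_0$ vanishes at $E$, so the orbit of $E$ projects onto $M$ by a local diffeomorphism. Near $z_0$ it defines a $\g$--invariant analytic distribution $\mathcal E$ with $\mathcal E(z_0)=E$.

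Given $W,W'\in\h$, take sections $S,S'$ of $\mathcal E$ with the same values at $z_0$. Then $[W-S,W'-S'](z_0)=0$. The brackets $[W,W']$, $[W,S']$, and $[S,W']$ lie in $E$ at $z_0$, hence so does $[S,S']$. By invariance, $\mathcal E$ is integrable near $z_0$.

Let $\pi$ be the local projection onto its space of leaves, which has dimension $k<\dim M$. Let $F$ be the leaf through $z_0$. Every field in $\g$ projects under $\pi$, and $\h$ consists of the fields in $\g$ that are tangent to $F$.

\emph{Step 2: the restriction $\h_F$ of $\h$ to $F$ has finite dimension.} The algebra $\h_F$ is transitive on $F$. By the minimality of $\h$, its isotropy subalgebra at $z_0$ is maximal. Taylor expansion embeds $\h_F$ in the formal vector fields. Let $L$ be its closure, with isotropy subalgebra $L_0$. Then $L=\h_F+L_0$. A subalgebra $K\supset L_0$ of $L$ equals $(K\cap\h_F)+L_0$, so $L_0$ is maximal in $L$.

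By continuity, $P$ is an identity of $L$. If $L$ had infinite dimension, it would contain $\w_1$ by Theorem~\ref{T:Cartan}, contrary to the choice of $P$. Let $H_1,\dots,H_m$ be a basis of $\h_F$.

\emph{Step 3: coordinates.} Choose $W_1,\dots,W_k\in\g$ whose projections form a frame at $\pi(z_0)$. Put $\gamma_b=\e^{b_1W_1}\cdots\e^{b_kW_k}$, and use $(b,f)\mapsto\gamma_b(f)$, $f\in F$, as coordinates near $z_0$. The fibres of $\pi$ are the sets where $b$ is constant. So each $V\in\g$ reads $v(b)\cdot\partial_b+V^b(f)$, where $V^b$ is the restriction to $F$ of
\[
\gamma_b^*V-\sum_{i=1}^kv_i(b)\,\big(\e^{b_{i+1}W_{i+1}}\cdots\e^{b_kW_k}\big)^*W_i.
\]
This field is tangent to $F$ for each $b$. Its Taylor coefficients in $b$ are linear combinations of iterated brackets of $V$ and the $W_i$. They lie in $\g$ and are tangent to $F$, so they lie in $\h$. As $\h_F$ has finite dimension, we obtain
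\[
V_i=v_i(b)\cdot\partial_b+\sum_{a=1}^mc_{ia}(b)H_a(f),\qquad i=0,\dots,d,
\]
with analytic $c_{ia}$.

\emph{Step 4: the last stage.} The projected algebra also satisfies $P$. By induction, the $b$--component of $Z$ is $b(t,Y)$ for a linear cascade $Y$.

By Ado's theorem there are independent matrices $\rho_1,\dots,\rho_m$ such that the fields $g\mapsto\rho_ag$ have the same structure constants as the $H_a$. The pairs $(\rho_ag,H_a(f))$ span an involutive distribution. Its leaf through $(I,z_0)$ is locally the graph of an analytic map $\psi$ over a submanifold of matrices. Extend $\psi$ analytically to a neighbourhood of $I$. Append the linear stage
\[
\d G=\sum_{i=0}^d\sum_{a=1}^mc_{ia}(b(t,Y))\,\rho_aG\bullet\d B^i,\qquad G_0=I.
\]
Locally $G$ stays in that submanifold, and $(b(t,Y),\psi(G))$ solves \eqref{eq:sde}.
\end{proof}

\begin{theorem}[Irreducibility to lower dimension]\label{T:dim}
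\leavevmode
\begin{itemize}
\item[\rm(1)] If $\g$ contains $\sll_n$, $n\ge2$, then \eqref{eq:sde} is not solved by any cascade in which each stage is a quadrature or has dimension at most $n-2$.
\item[\rm(2)] If $\g$ contains $\w_n$, $n\ge1$, then \eqref{eq:sde} is not solved by any cascade in which each stage is linear or has dimension less than $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P:simple}. For (1), take $\s=\sll_n$ and use Lemma~\ref{L:PI}(2). For (2), take $\s=\w_n$. As $\w_n$ contains both $\w_1$ and $\sll_{n+1}$, the two parts of Lemma~\ref{L:PI} cover the two kinds of stages.
\end{proof}

\section{Specific examples}\label{S:4}

\subsection{Generic applications}

A scalar It\^o equation with analytic drift $\mu$ and analytic volatility $\sigma>0$ becomes
\begin{equation}\label{eq:scalar}
\d Z=\beta(Z)\,\d t+\d B
\end{equation}
in the coordinate $\int\d z/\sigma$, with $\beta=\mu/\sigma-\sigma'/2$.

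\begin{proposition}[Scalar equations]\label{P:scalar}
Let $\beta$ be analytic on an interval.
\begin{itemize}
\item[\rm(1)] Equation \eqref{eq:scalar} is solved by quadratures if and only if $\beta''=\lambda\beta'$ for a constant $\lambda$. The least depth is $1$ if $\beta$ is affine, and $2$ otherwise.
\item[\rm(2)] It is solved by a cascade of linear stages if and only if $\beta'''=\lambda\beta'$ for a constant $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $\g$ is generated by $\partial$ and $\beta\partial$.

(1) If $\g$ is solvable, then \eqref{eq:affine} holds with $q=1$ and no variable $b$, so $\dim\g\le2$. Then $\beta'$ is a linear combination of $1$ and $\beta$, which gives $\beta''=\lambda\beta'$. Conversely, $\n=\R\partial$ if $\beta$ is affine. For the other solutions of $\beta''=\lambda\beta'$, the algebra $\n$ is spanned by $\partial$ and $\e^{\lambda z}\partial$ and has derived length $2$. Apply Theorem~\ref{T:quad}.

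(2) On the line $\g_0$ is maximal. By Theorem~\ref{T:linear}, Step~2 of its proof, and Lemma~\ref{L:PI}(1), a linear cascade exists if and only if $\dim\g<\infty$. By Lie's classification on the line \cite[Chapter~2]{Olv}, then either $\dim\g\le2$ or $\g\cong\sll_2$. The first case was treated in (1). In the second, $\ad\partial$ has characteristic polynomial $s^3-\lambda s$, so $\beta'''=\lambda\beta'$. Conversely, the fields $f\partial$ with $f'''=\lambda f'$ form a three-dimensional Lie algebra.
\end{proof}

\begin{example}[Bessel, Cox--Ingersoll--Ross, and Heston]
For $\d v=\kappa(\theta-v)\,\d t+\sigma\sqrt v\,\d B$ on $(0,\infty)$, the coordinate $z=2\sqrt v/\sigma$ gives
\[
\beta(z)=\frac{\delta-1}{2z}-\frac{\kappa z}{2},\qquad\delta=\frac{4\kappa\theta}{\sigma^2}.
\]
The Bessel equation of dimension $\delta$ has the same drift without the linear term. Solutions of $\beta'''=\lambda\beta'$ are entire. So for $\delta\ne1$ neither equation is solved by quadratures or by linear equations, even with auxiliary Brownian motions. The same holds for the Heston model, which has $v$ as a component.

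For integer $\delta$, the norm of a $\delta$--dimensional Brownian motion is a Bessel process. This is a weak solution: it does not express $Z$ through the scalar Brownian motion that drives it.

The logistic equation $\d Z=Z(a-Z)\,\d t+\sigma Z\,\d B$ leads to $\beta=c_1+c_2\e^{\sigma z}$ and has depth $2$. The drift $\beta=\omega-\sin z$ passes the second test of Proposition~\ref{P:scalar} but not the first. The double-well drift $\beta=z-z^3$ fails both.
\end{example}

\begin{example}[Matrix stochastic exponentials]
By Theorem~\ref{T:quad} and Lie's theorem, the equation $\d G=\sum_i\rho_iG\bullet\d B^i$, $G_0=I$, has a closed form if and only if $\rho_0,\dots,\rho_d$ are simultaneously triangularizable over $\mathbb C$. Brownian motion on $SO(3)$, for instance, has none.

Now let $\d G=(\d B)G$, where $B$ is an $n\times n$ matrix of independent Brownian motions and $n\ge2$. This is a matrix exponential of the kind studied by \'Emery \cite{Em}. Here $\g\cong\mathfrak{gl}_n$, so by Theorem~\ref{T:dim}(1) quadratures and stages of dimension at most $n-2$ do not suffice. Stages of dimension $n-1$ do. Indeed, the image under $G$ of a point of projective space solves a Riccati equation of dimension $n-1$. Near $I$, the images of $n+1$ points in general position, together with $\det G$, determine $G$.
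\end{example}

\begin{example}[An irreducible equation in every dimension]\label{E:chain}
Consider the Langevin equation of a chain of $n$ quartic oscillators,
\[
\d Z^i=\big(Z^{i-1}+Z^{i+1}-(Z^i)^3\big)\,\d t+\d B^i,\qquad i=1,\dots,n,
\]
with $Z^0=Z^{n+1}=0$. We claim that $\g=\w_n$.

The algebra contains $\partial_i$ and $[\partial_i,[\partial_i,V_0]]=-6z_i\partial_i$. The monomial terms of $V_0$ have distinct weights under the commuting fields $z_i\partial_i$, so each of them lies in $\g$. Hence $\g$ contains all linear fields and $z_1^3\partial_1$. It then contains $z_1^2\partial_1$, and $z_1^k\partial_1$ for all $k$.

The homogeneous fields of degree $k$ in $\g$ form a subspace that is invariant under linear maps near the identity. It contains $\lambda(z)^kv$ for all linear forms $\lambda$ and vectors $v$ near $z_1$ and $\partial_1$. These fields span all homogeneous fields of degree $k$, which proves the claim.

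By Theorem~\ref{T:dim}(2), no finite combination of linear equations of any size and smooth equations of dimension less than $n$ solves this equation.
\end{example}

\subsection{Counterexamples}\label{SS:counter}

Two examples show that the hypotheses of Theorem~\ref{T:rigid} are essential. In both, $(q_k,i_k,r_k)_{k\ge1}$ enumerates the triples of a positive rational time, an index in $\{1,\dots,d\}$, and a rational level. Put $\epsilon_k=\mathbf 1\{B^{i_k}_{q_k}>r_k\}$. The digits $\epsilon_k$ with $q_k\le t$ determine $B$ on $[0,t]$.

\begin{example}[With Borel integrands, everything has a closed form]
Let $u_k(t,x)=\P[\epsilon_k=1\mid B_t=x]$ for $t<q_k$, and put
\[
a(t,x)=\sum_k3^{-k}\mathbf 1_{\{t<q_k\}}\nabla u_k(t,x),\qquad Y=\int_0^\cdot a(s,B_s)\,\d B_s.
\]
The $k$th term has $L^2$ norm at most $3^{-k}$ along $B$. So the series converges almost everywhere, and we set $a=0$ elsewhere. By It\^o's formula,
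\[
\sum_{q_k\le t}3^{-k}\epsilon_k=Y_t+\sum_k3^{-k}u_k(0,0)-\sum_{q_k>t}3^{-k}u_k(t,B_t).
\]
The digits can be read off the left-hand side. Thus $(B_t,Y_t)$ determines the whole path of $B$ up to time $t$. Every continuous process adapted to $B$, and in particular every strong solution, is of the form $\varphi(t,B_t,Y_t)$ with $\varphi$ Borel.
\end{example}

\begin{example}[With smooth integrands, everything almost has a closed form]
Fix $T$ and $\varepsilon>0$, and keep only the triples with $q_k\le T$. Choose a smooth probability density $\rho_k$ supported just before $q_k$, and a smooth $f_k:\R^d\to[0,1]$ with bounded derivatives, such that
\[
\P\big[f_k(B_s)=\epsilon_k\text{ for all }s\in\operatorname{supp}\rho_k\big]\ge1-2^{-k}\varepsilon.
\]
Take $c_k>0$ with $c_{k+1}\le c_k/3$, decreasing so fast that $b(s,x)=\sum_kc_k\rho_k(s)f_k(x)$ is smooth. With probability at least $1-\varepsilon$,
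\[
Y_T=\int_0^Tb(s,B_s)\,\d s=\sum_kc_k\epsilon_k.
\]
For \emph{any} non-exploding equation \eqref{eq:sde}, there is therefore a Borel $\varphi$ with $\P[Z_T=\varphi(Y_T)]\ge1-\varepsilon$.
\end{example}

\section{Drivers with jumps}\label{S:5}

For an $\R^d$--valued semimartingale $X$ and a predictable function $\xi$ that is smooth in the increment and has $\xi(0)=0$, the representation of \cite{CR} is \'Emery's formula
\[
\xi\circ X=D\xi(0)\cdot X+\tfrac12D^2\xi(0)\cdot[X,X]^c+\big(\xi-D\xi(0)\,\id\big)*\mu^X.
\]
By \cite[Section~3]{CR}, a smooth $\varphi$ applied to $Y=Y_0+\xi\circ X$ gives
\begin{equation}\label{eq:rule}
\varphi(Y)=\varphi(Y_0)+\big(\varphi(Y_-+\xi)-\varphi(Y_-)\big)\circ X.
\end{equation}

Let $\xi(z,x)$ be analytic near $(z_0,0)\in\R^n\times\R^d$, with $\xi(z,0)=0$. Consider
\begin{equation}\label{eq:jump}
Z=z_0+\xi(Z_-,\id)\circ X.
\end{equation}
The coefficients are locally Lipschitz, so the solution is locally unique. The choice $\xi(z,x)=\sigma(z)x$ gives the It\^o equation $\d Z=\sigma(Z_-)\,\d X$.

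\begin{definition}[Universal formula]
A \emph{universal formula of depth $\ell$} for \eqref{eq:jump} is an identity
\[
Z=\varphi(Y^1,\dots,Y^\ell),\qquad Y^j=\xi_j(Y^1_-,\dots,Y^{j-1}_-,\id)\circ X,
\]
where the $\xi_j$ are smooth and vanish at increment zero, and $\varphi$ is any map. It is required to hold for every semimartingale $X$, strictly before $(\Delta X,Y,Z)$ first leaves a fixed neighbourhood $\mathcal N$ of $(0,0,z_0)$.
\end{definition}

For small $x$, the jump map $F_x(z)=z+\xi(z,x)$ is a diffeomorphism near $z_0$. Define analytic fields
\[
V_{i,x}=(\partial_{x_i}F_x)(F_x^{-1})
\]
on a fixed ball around $z_0$, for $x$ in a fixed ball around $0$. Let $\jj$ be the Lie algebra that they generate.

\begin{theorem}[Closed forms for all semimartingales]\label{T:jumps}
Equation \eqref{eq:jump} has a universal formula of depth $\ell$ if and only if $\jj^{(\ell)}(z_0)=0$.
\end{theorem}

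\begin{proof}
Suppose $\jj^{(\ell)}(z_0)=0$. By Lemma~\ref{L:rank}, $\jj^{(\ell)}$ vanishes on the orbit of $z_0$. Lemma~\ref{L:lift}, with $V_0=0$, gives fields $A_{i,x}$ and a map $\varphi$.

The map $F_x$ is the time-one map of the time-dependent field $\sum_ix_iV_{i,sx}$, $s\in[0,1]$. Let $G_x$ be the time-one map of $\sum_ix_iA_{i,sx}$. Then $\varphi(G_x)=F_x(\varphi)$. The $j$th block of $G_x(y)$ has the form $y^j+\xi_j(y^1,\dots,y^{j-1},x)$. By \eqref{eq:rule}, $\varphi(Y)$ solves \eqref{eq:jump} locally, and so equals $Z$.

Conversely, suppose a formula is given. Let $G_x$ be the jump map of $Y$, and put $H_x=(G_x,F_x)$. Define
\[
E_k(x_1,\dots,x_k)=H_{x_k}\cdots H_{x_1}(0,z_0)
\]
on the open set of sequences whose jumps and successive states stay in $\mathcal N$. Deterministic step functions are semimartingales, so $E_k$ takes values in the graph of $\varphi$.

Let $r$ be the largest rank of $DE_k$ over all $k$. Choose a point $\bar x$ where it is attained and near which the $y$--component of $E_k$ has constant rank. Near $\bar x$, the map $E_k$ has an $r$--dimensional image $S$. Since $z$ is a function of $y$ on $S$, the rank theorem shows that a tangent vector of $S$ with zero $y$--component is zero.

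The map $E_{k+1}$ has constant rank $r$ near $(\bar x,0)$ and restricts to $E_k$ on $\{x_{k+1}=0\}$. It therefore has the same local image $S$. So $H_x$ preserves $S$ near $(\bar y,\bar z)=E_k(\bar x)$ for all small $x$, and the fields $(\partial_{x_i}H_x)(H_x^{-1})$ are tangent to $S$ there.

The $y$--components of these fields have the form of a cascade of $\ell$ quadratures. Hence the brackets that span their $\ell$th derived algebra have zero $y$--component. Being tangent to $S$, they vanish at $(\bar y,\bar z)$. Their $z$--components are analytic in the parameters $x$, so $\jj^{(\ell)}(\bar z)=0$. By shrinking $\mathcal N$ we can make $\bar z$ arbitrarily close to $z_0$. Continuity gives $\jj^{(\ell)}(z_0)=0$.
\end{proof}

\begin{corollary}[Uniqueness of the Dol\'eans-Dade exponential]
Let $\sigma$ be analytic near $z_0\in\R$, with $\sigma(z_0)\ne0$. The scalar equation $\d Z=\sigma(Z_-)\,\d X$ has a universal formula of some depth if and only if $\sigma$ is affine. In that case $Z$ is an affine function of $X$ or of $\mathscr E(cX)$ for a constant $c$.
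\end{corollary}

\begin{proof}
For affine $\sigma$ we have $\jj=\R\sigma\partial$, and the solution is as stated.

Conversely, suppose a formula exists. Then $\jj$ is transitive and solvable near $z_0$. By \eqref{eq:affine} it consists of affine fields in a suitable coordinate. The maps $F_x$ are then affine in that coordinate, and so are the fields
\[
F_x^*V_{1,x}=\frac{\sigma}{1+x\sigma'}\,\partial.
\]
These fields thus span a space of dimension at most two. Expanding in $x$ shows that $1$, $\sigma'$, and $(\sigma')^2$ are linearly dependent. Hence $\sigma'$ is constant.
\end{proof}

\section{Concluding remarks}\label{S:6}

For analytic equations, the search for an explicit strong solution is a question about brackets. When $\n$ is solvable, Lemma~\ref{L:lift} produces a formula of least depth. When it is not, no substitution helps, however irregular, and neither does auxiliary noise.

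Three questions remain open here. First, we have not treated weak solutions or random time changes, which enlarge the class of solvable equations, as Bessel processes of integer dimension show. Second, the criteria hold for smooth integrands and collapse for Borel ones, and we do not know where the transition occurs. Continuous integrands are the natural test case. Third, Theorem~\ref{T:dim} gives obstructions only. The exact dimension needed for a given equation should be governed by the primitive algebras $\h_F$ in the proof of Theorem~\ref{T:linear}.

\begin{thebibliography}{99}\small
\bibitem{Bis} J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions, \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.
\bibitem{Bro} R. W. Brockett, Nonlinear systems and nonlinear estimation theory, Report BW 139/81, Mathematisch Centrum, Amsterdam, 1981.
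\bibitem{CFG} J. F. Cari\~nena, F. Falceto, and J. Grabowski, Solvability of a Lie algebra of vector fields implies their integrability by quadratures, arXiv:1606.02472.
\bibitem{Cas} G. Casale, Le groupo\"ide de Galois de $P_1$ et son irr\'eductibilit\'e, \emph{Comment. Math. Helv.} 83 (2008), 471--519.
\bibitem{CR} A. \v{C}ern\'y and J. Ruf, Simplified stochastic calculus via semimartingale representations, arXiv:2006.11914.
\bibitem{CM} M. Chaleyat-Maurel and D. Michel, Des r\'esultats de non existence de filtre de dimension finie, \emph{Stochastics} 13 (1984), 83--102.
\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.
\bibitem{Em} M. \'Emery, Stabilit\'e des solutions des \'equations diff\'erentielles stochastiques; application aux int\'egrales multiplicatives stochastiques, \emph{Z. Wahrsch. Verw. Gebiete} 41 (1978), 241--262.
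\bibitem{GL} G. Gaeta and C. Lunini, Symmetry and integrability for stochastic differential equations, arXiv:1711.06493.
\bibitem{Hir} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem{KR} M. A. Kouritzin and B. R\'emillard, On explicit local solutions of It\^o diffusions, arXiv:1608.05362.
\bibitem{Kre} A. J. Krener, A decomposition theory for differentiable systems, \emph{SIAM J. Control Optim.} 15 (1977), 813--829.
\bibitem{KL} A. J. Krener and C. Lobry, The complexity of stochastic differential equations, \emph{Stochastics} 4 (1981), 193--203.
\bibitem{K80} H. Kunita, On the representation of solutions of stochastic differential equations, \emph{S\'eminaire de Probabilit\'es XIV}, Springer, 1980, 282--304.
\bibitem{K84} H. Kunita, Stochastic differential equations and stochastic flows of diffeomorphisms, Lecture Notes in Math. 1097, Springer, 1984, 143--303.
\bibitem{K90} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
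\bibitem{LO} J.-A. L\'azaro-Cam\'i and J.-P. Ortega, Superposition rules and stochastic Lie--Scheffers systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 910--931.
\bibitem{MT} T. Morimoto and N. Tanaka, The classification of the real primitive infinite Lie algebras, \emph{J. Math. Kyoto Univ.} 10 (1970), 207--243.
\bibitem{Nag} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan} 18 (1966), 398--404.
\bibitem{OP} D. Ocone and \'E. Pardoux, A Lie algebraic criterion for non-existence of finite dimensionally computable filters, Lecture Notes in Math. 1390, Springer, 1989, 197--204.
\bibitem{Olv} P. J. Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.
\bibitem{Raz} Yu. P. Razmyslov, \emph{Identities of Algebras and Their Representations}, American Mathematical Society, 1994.
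\bibitem{Rod} M. A. Rodr\'iguez, Symmetries and exact solutions of stochastic differential equations: the CIR model, arXiv:2610.40316.
\bibitem{Shn} S. Shnider, The classification of real primitive infinite Lie algebras, \emph{J. Differential Geom.} 4 (1970), 81--89.
\bibitem{S73} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973), 171--188.
\bibitem{S78} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.
\bibitem{Ume} H. Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, \emph{Nagoya Math. J.} 117 (1990), 125--171.
\bibitem{Yam} Y. Yamato, Stochastic differential equations and nilpotent Lie algebras, \emph{Z. Wahrsch. Verw. Gebiete} 47 (1979), 213--229.
\end{thebibliography}

\end{document}
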